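\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\phi{\varphi}
\def\epsilon{\varepsilon}
\def\Hom{\operatorname{Hom}}
\def\Spec{\operatorname{Spec}}
\def\Proj{\operatorname{Proj}}
\def\Div{\operatorname{div}}
\def\ord{\operatorname{ord}}
\def\ulim{\operatorname{ulim}}
\def\Ann{\operatorname{Ann}}
\def\adj{\operatorname{adj}}
\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\ba{{\mathfrak a}}
\def\bj{{\mathfrak j}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\tu}{\tau^{\mathrm{u}}}

\theoremstyle{plain}
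\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{setting}[thm]{Setting}
\newtheorem*{cl}{Claim}
\numberwithin{equation}{section}

\title[Ultra-test ideals without finite generation]{Ultra-test ideals without finite generation: ultra-$F$-regularity does not imply klt type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yamaguchi proved that divisorial ultra-test ideals equal adjoint ideals when the anti-canonical algebra is finitely generated. We determine what survives without this hypothesis. We construct a four-dimensional normal local ring over $\C$ that is ultra-$F$-regular but not of klt type, and ultra-$F$-regular rings whose reductions modulo most primes are not even $F$-pure. On the other hand, for every normal ring and every boundary, the two ideals agree after a small perturbation. It follows that adjoint ideals descend under pure morphisms with no finite generation hypothesis, which answers a question of Yamaguchi.
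\end{abstract}
\maketitle

\section{Introduction}
A normal complex variety $X$ is of {\it klt type} if $(X,\Delta)$ is Kawamata log terminal for some effective $\Q$-Weil divisor $\Delta$. Equivalently, its multiplier ideal in the sense of de Fernex and Hacon \cite{dFH09} is trivial. Zhuang \cite{Zhu24} proved that this property passes from a ring $S$ to any subring $R$ that is {\it pure}, meaning that $M\to M\otimes_RS$ is injective for all $R$-modules $M$. Takagi and Yamaguchi \cite{TY24} extended this to adjoint ideals under finite generation hypotheses. Recently Ajit and Apsley \cite{AA26} reproved Zhuang's theorem, and characterized klt type by a uniform lower bound for the $F$-signatures of the reductions modulo $p$.

The first result of this kind is due to Schoutens \cite{Sch05}. A local domain $R$ essentially of finite type over $\C$ embeds in an ultraproduct $R_\infty$ of rings $R_p$ of characteristic $p$, and the Frobenius maps of the $R_p$ induce the ultra-Frobenii $F^\epsilon:R\to R_\infty$. Schoutens called $R$ {\it ultra-$F$-regular} if for every $c\ne0$ one of the maps $cF^\epsilon$ is pure. He showed that a normal $\Q$-Gorenstein ring is ultra-$F$-regular exactly when it is log terminal. Yamaguchi \cite{Yam23} introduced the ultra-test ideal $\tu(R)$, which is trivial exactly when $R$ is ultra-$F$-regular. In \cite[Theorem 1.1]{Yam25} he proved that its divisorial version satisfies
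\begin{equation}\label{eq:Y}
\tu_D(R,D,f^t)=\adj_D(R,D,f^t)
\end{equation}
if $D$ is prime or zero and $\bigoplus_{i\ge0}R(-i(K_R+D))$ is finitely generated.

Both sides of \eqref{eq:Y} are defined for every normal ring, so one would like to drop the finite generation. The least one could hope for is that ultra-$F$-regularity characterizes klt type. Our main theorem shows that even this is false.

\begin{thm}\label{main}
With indices in $\Z/3$, put
\[
u_i=\frac{x_{i+2}^3+z^3x_i^3+z^6x_{i+1}^3}{x_{i+1}x_{i+2}}\in\C(z,x_1,x_2,x_3).
\]
Let $\p$ be the ideal of $\C[z,x_1,x_2,x_3,u_1,u_2,u_3]$ generated by the $x_i$ and the $u_i$, and let $R$ be the localization of this ring at $(z)+\p$. The following hold for every non-principal ultrafilter on the set of primes and every isomorphism $\C\cong\ulim_p\overline{\mathbb F_p}$.
\begin{enumerate}
\item $R$ is a four-dimensional Cohen--Macaulay normal domain with $\tu(R)=R$, but $R$ is not of klt type.
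\item $\tu(R_\p)\ne R_\p$. Thus ultra-$F$-regularity does not pass to localizations.
\item For $d\ge3$, let $R^{(d)}$ be the localization at the origin of
\[
R[y_1,\dots,y_d]/(y_1^d+\dots+y_d^d-x_1).
\]
Then $R^{(d)}$ is normal and ultra-$F$-regular, but its reduction modulo $p$ is not $F$-pure for any prime $p>d$ with $p\not\equiv1\pmod d$.
\end{enumerate}
\end{thm}

By (3), the primes at which an ultra-$F$-regular ring has $F$-pure reduction can have arbitrarily small density, and the ultrafilter can avoid them altogether.

The ring $R$ comes from the cone over a surface $Y$ over $\C(z)$, the blow-up of $\PP^2$ at nine points of a triangle. It is not of klt type because $-K_Y$ is not big. The idea of the proof is that ultra-$F$-regularity only requires splittings of Frobenius modulo powers of $z$, and such splittings can be built from $z$-adic analytic functions on the complement of the triangle. This complement has no nonconstant regular functions, but it is exhausted by affinoids. The model for this is Ueda's theorem on complex neighborhoods of nodal rational curves \cite{Ued91}, extended to cycles by Koike \cite{Koi17}. The cubics defining the nine points were suggested by the non-$F$-regular upper cluster algebras of \cite{BMRS15}.

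Our second result shows that \eqref{eq:Y} fails by no more than an infinitesimal change of the exponent. It holds for all normal rings, and allows reducible $D$ and a boundary.

\begin{thm}\label{perturbed}
Let $R$ be a normal local domain essentially of finite type over $\C$. Let $D$ be a reduced divisor, and let $\Gamma$ be an effective $\Q$-Weil divisor having no component in common with $D$. Let $f\in R$ be a nonzero element vanishing on no component of $D$, such that $R_f$ is regular and $\adj_D(R,D+\Gamma)_f=R_f$. Then for all rational numbers $0\le s<t$,
\[
\adj_D(R,D+\Gamma,f^t)\subseteq\tu_D(R,D+\Gamma,f^t)\subseteq\adj_D(R,D+\Gamma,f^s).
\]
In particular, the first inclusion is an equality unless $t$ is a jumping number, and $\adj_D(R,D+\Gamma)=\tu_D(R,D+\Gamma,f^t)$ for $0<t\ll1$.
\end{thm}

Such an element $f$ always exists. The proof uses Noether normalizations in the way Hochster and Huneke \cite{HH02} used them to compare symbolic and ordinary powers. Noether normalizations are also used in \cite{AA26} to relate Frobenius splittings to log discrepancies. Here we have to handle maps that are only defined modulo a power of the maximal ideal. As an application we obtain the following; the pullbacks $\iota^\natural$ and $\iota^*$ are recalled in Section \ref{sec:adj}.

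\begin{thm}\label{descent}
Let $\iota:R\to S$ be a pure local $\C$-algebra homomorphism of normal local domains essentially of finite type over $\C$, and let $D$ and $\Gamma$ be as in Theorem \ref{perturbed}. Let $\ba\subseteq R$ be a nonzero ideal vanishing on no component of $D$, and let $t>0$ be a real number. Suppose that $E=\iota^\natural D$ is reduced and that each of its components dominates a component of $D$; the latter is automatic if $E$ is prime. Then
\[
\adj_E(S,E+\iota^*\Gamma,(\ba S)^t)\cap R\subseteq\adj_D(R,D+\Gamma,\ba^t).
\]
\end{thm}

This removes all finite generation and $\Q$-Cartier hypotheses from \cite[Theorem 1.2]{Yam25} and \cite[Theorem 1.2(2)]{TY24}. In particular it answers \cite[Question 3.18]{Yam25} affirmatively.

\section{Preliminaries}
\begin{setting}\label{setting}
Let $(R,\m)$ be a normal local domain essentially of finite type over $\C$, and let $X=\Spec R$. Let $D$ be a reduced divisor on $X$, possibly zero, and let $\Gamma$ be an effective $\Q$-Weil divisor having no component in common with $D$. We write $R^{\circ,D}$ for the set of nonzero elements vanishing on no component of $D$.
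\end{setting}

\subsection{Adjoint ideals}
Our references are \cite{dFH09} and \cite[Section 2.3]{TY24}. Fix a nonzero rational differential form $\Omega$ of top degree and put $K=\Div\Omega$. A {\it divisorial valuation} is a valuation $v=\ord_F$, where $F$ is a prime divisor on a resolution of $X$. We put $a_\Omega(v)=1+\ord_F\Omega$.

\begin{defn}
Let $\ba$ be an ideal meeting $R^{\circ,D}$ and let $t\ge0$. If $K+D+\Gamma$ is $\Q$-Cartier, take a log resolution on which the strict transform of $D$ is smooth. The {\it adjoint ideal} $\adj_D(R,D+\Gamma,\ba^t)$ consists of the $g\in R$ such that
\[
v(g)+a_\Omega(v)-v(K+D+\Gamma)-tv(\ba)>0
\]
for all $v=\ord_F$, with $F$ on this resolution and not a component of the strict transform of $D$. In general, it is the sum of the ideals $\adj_D(R,D+\Gamma+\Delta,\ba^t)$ over all effective $\Delta$ having no component in common with $D$ such that $K+D+\Gamma+\Delta$ is $\Q$-Cartier.
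\end{defn}

A single $\Delta$ computes the sum, also when $\Gamma$ has real coefficients. Hence the ideal does not change if $t$ is slightly increased, or if a small positive multiple of $\Div f$ with $f\in R^{\circ,D}$ is added to $\Gamma$. When $m\Gamma$ is integral, we put
\[
a_m(v)=a_\Omega(v)-\tfrac1m\,v\big(R(-m(K+D+\Gamma))\big).
\]
This number does not depend on $\Omega$.

\begin{lem}[{cf. \cite[Section 5]{dFH09}}]\label{valuative}
Let $m\ge2$ and $g\in R$. If $v(g)+a_m(v)>0$ for all divisorial valuations $v$ other than those of the components of $D$, then $g\in\adj_D(R,D+\Gamma)$.
\end{lem}
\begin{proof}
Take a log resolution of $K$, $D$, $\Gamma$ and $I=R(-m(K+D+\Gamma))$. Let $h$ be a general $\C$-linear combination of generators of $I$, and put $\Delta=\frac1m\Div h-(K+D+\Gamma)$. By Bertini's theorem, the resolution is also a log resolution of $(X,D+\Gamma+\Delta)$. The log discrepancy of this pair is $1-1/m$ along the moving part of $\Div h$, and $a_m(\ord_F)$ along every other prime divisor $F$ on the resolution.
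\end{proof}

\subsection{Ultraproducts}
We refer to \cite{Sch03} and \cite[Section 2.3]{Yam25}. Fix a non-principal ultrafilter on the set of primes and an isomorphism $\C\cong\ulim_p\overline{\mathbb F_p}$. The phrase ``almost all $p$'' refers to this ultrafilter. Finitely many objects of finite type over $\C$ have a model over a finitely generated subring $\Lambda\subseteq\C$. Their {\it approximations}, denoted by a subscript $p$, are obtained by base change along the induced maps $\Lambda\to\overline{\mathbb F_p}$. So whatever holds for general reductions holds for almost all $p$.

The ring $R_\infty=\ulim_pR_p$ is faithfully flat over $R$. For a finitely generated $R$-module $M$ and arbitrary $R_p$-modules $N_p$, we have $M\otimes_R\ulim_pN_p=\ulim_p(M_p\otimes_{R_p}N_p)$.

\subsection{Divisorial ultra-test ideals}
For $q=p^e$ and $\epsilon=\ulim_pe_p\in{}^*\N$, put
\[
N_{p,e}=F^e_*R_p\big((q-1)D_p+\lceil q\Gamma_p\rceil\big),\qquad N_\epsilon=\ulim_pN_{p,e_p}.
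\]

\begin{defn}
For an $R$-module $M$, let $0^{*\mathrm u}_M$ be the set of $\eta\in M$ for which there is $c\in R^{\circ,D}$ with $\eta\otimes F^\epsilon_*c=0$ in $M\otimes_RN_\epsilon$ for all $\epsilon\in{}^*\N$. The {\it divisorial ultra-test ideal} is
\[
\tu_D(R,D+\Gamma)=\Ann_R0^{*\mathrm u}_{E_R}=\bigcap_M\Ann_R0^{*\mathrm u}_M,
\]
where $E_R$ is the injective hull of $R/\m$. We put $\tu_D(R,D+\Gamma,f^t)=\tu_D(R,D+\Gamma+t\Div f)$, and we write $\tu(R)$ when $D=\Gamma=0$.
\end{defn}

The second equality holds because $E_R$ is an injective cogenerator. For $\Gamma=0$, the ideal $\tu_D(R,D,f^t)$ is that of \cite[Definition 3.2]{Yam25}, since the difference in rounding is absorbed by replacing $c$ with $cf$.

\begin{lem}\label{upper}
Let $\q\supseteq\m^n$ be an ideal and let $c\in R^{\circ,D}$. Suppose that, for almost all $p$, we have $\phi(F^e_*c_p)\in\q_p/\m_p^n$ for all $e\ge0$ and all $\phi\in\Hom_{R_p}(N_{p,e},R_p/\m_p^n)$. Then $\tu_D(R,D+\Gamma)\subseteq\q$.
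\end{lem}
\begin{proof}
By \cite{Hoc77} there is an $\m$-primary ideal $I\subseteq\m^n$ such that $R/I$ is Gorenstein. Then $R_p/I_p$ is Artinian Gorenstein for almost all $p$. Let $\eta\in(I:\q)$. By hypothesis, every map $N_{p,e}\to R_p/I_p$ kills $\eta_pF^e_*c_p$, so $\eta_pF^e_*c_p\in I_pN_{p,e}$. Thus the class of $\eta$ lies in $0^{*\mathrm u}_{R/I}$, and $\tu_D(R,D+\Gamma)\subseteq I:(I:\q)=\q$.
\end{proof}

\subsection{Noether normalizations}\label{noether}
Write $R$ as a localization of a normal affine domain, and let $P=\C[y_1,\dots,y_\nu]$ be a Noether normalization of this domain. Put $\Omega_P=dy_1\wedge\dots\wedge dy_\nu$ and $K_P=\Div\Omega_P\ge0$. By general projection, we can choose $P$ so that $K_P$ avoids finitely many given regular points of $X$. Hence the zero set of
\[
\bj=\sum_PR(-K_P)
\]
is contained in the singular locus of $X$.

We now work with $R_p$ for almost all $p$, drop the subscript, and identify $F^e_*R$ with $R^{1/q}$. The monomials $y^{\beta/q}$ with $0\le\beta_i<q$ form a basis of $\operatorname{Frac}(R)^{1/q}$ over $\operatorname{Frac}(R)$. Let $G_P\subseteq R^{1/q}$ be the free $R$-module that they span, and let $T_P(\xi)$ be the coefficient of $(y_1\cdots y_\nu)^{(q-1)/q}$ in $\xi$. Then $T_P(h^{1/q})\Omega_P$ is the image of $h\Omega_P$ under the $e$-th iterate of the Cartier operator. The following standard facts hold for all $q$.
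\begin{enumerate}
\item[(a)] The coordinates of $\xi$ are the elements $T_P(\xi y^{\beta/q})$. Every $R$-linear map $G_P\to R$ has the form $T_P(\sigma\,\cdot\,)$ with $\sigma\in G_P$.
\item[(b)] If $B$ is a Weil divisor and $\Div h\ge K_P+B$, then $hR(qB)^{1/q}\subseteq G_P$.
\item[(c)] If $u=\Omega_{P'}/\Omega_P$, then $T_P(\xi)=T_{P'}(u^{(q-1)/q}\xi)$.
\item[(d)] If $v$ is the approximation of a divisorial valuation, extended to $q$-th roots, then $v(T_P(\xi))\ge v(\xi)-a_{\Omega_P}(v)$.
\end{enumerate}
Here (b) and (d) hold because the iterated Cartier operator sends a form of order $j-1$ along a prime divisor to a form of order at least $j/q-1$.

\begin{lem}\label{criterion}
Let $a\in\bj$. Suppose that for each $n$ there is, for almost all $p$, an $R_p$-linear map $\phi_p:F_*R_p\to R_p/\m_p^n$ such that $\phi_p(F_*a_p)$ is a unit. Then $\tu(R)=R$.
\end{lem}
\begin{proof}
Let $\eta\in0^{*\mathrm u}_{E_R}$, so that $\eta\otimes F^2_*c=0$ for some $c\ne0$. Let $h\in R(-K_P)$, and choose $c'\in R$ with $0\ne cc'\in P$. For almost all $p$, some coordinate of $(c_pc'_p)^{1/p}$ is a nonzero constant. By (b), the corresponding coordinate of $h_p(c'_p)^{1/p}\xi$ lies in $R_p$ for all $\xi\in R_p^{1/p}$. After scaling, this gives a linear map $F_*R_p\to R_p$ sending $F_*c_p$ to $h_p$. Hence $\eta\otimes F_*h=0$, and by taking sums we get $\eta\otimes F_*a=0$.

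This relation already holds in $M\otimes_RF_*R_\infty$ for a finitely generated submodule $M\subseteq E_R$, and $\m^nM=0$ for some $n$. Applying $\ulim_p\phi_p$, we get $\eta\otimes1=0$ in $M\otimes_RR_\infty$. So $\eta=0$ by faithful flatness.
\end{proof}

\section{Main theorem}
\subsection{The ring}
\begin{setting}
Let $k$ be an algebraically closed field of characteristic different from $3$, and let $V=k[z]_{(z)}$. With $u_i$ as in Theorem \ref{main}, put
\[
A=A_k=V[x_1,x_2,x_3,u_1,u_2,u_3]\subseteq\sL:=k[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}][[z]].
\]
We grade $A$ by $\deg x_i=\deg u_i=1$, and put $\p=A_+$ and $A'=A[1/z]$. Modulo $z$ we have $u_i=x_{i+2}^2/x_{i+1}$, and the exponent vectors of $x_i,u_i,u_{i+1}$ form a basis of $\Z^3$. Therefore
\[
\sL=k[x_i^{\pm1},u_i^{\pm1},u_{i+1}^{\pm1}][[z]]\supseteq B_i:=k[x_i,u_i^{\pm1},u_{i+1}^{\pm1}][[z]].
\]
These changes of coordinates are defined over $\Z$.
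\end{setting}

\begin{lem}\label{ring}
The ring $A$ is normal, and it is free over the polynomial ring $V[u_1,u_2,u_3]$ with basis $1,x_1,x_2,x_3,x_1x_2,x_2x_3,x_3x_1$. For all $n$, we have $A/z^nA=\bigcap_iB_i/z^nB_i$ inside $\sL/z^n\sL$.
\end{lem}
\begin{proof}
Put $\kappa=1-z^9$. Direct computation gives the first of the relations
\begin{equation}\label{eq:rel}
\kappa x_{i+2}^2=u_ix_{i+1}-z^3u_{i+1}x_i,\qquad
\kappa^2x_1x_2x_3=u_1u_2u_3-z^3\textstyle\sum_ix_iu_i^2.
\end{equation}
The second is the determinant of the first three, viewed as linear equations in $x_1,x_2,x_3$. So the seven monomials span $A$.

Modulo $z$, the exponent vectors of the $u_i$ form a basis of the kernel of $(2,1,4):\Z^3\to\Z/7$, and the seven monomials represent the seven cosets. Hence they are a basis, and $A/z^nA$ embeds in $\sL/z^n\sL$. By \eqref{eq:rel}, inverting $u_iu_{i+1}$ in $A/z^nA$ gives $B_i/z^nB_i$ for $n=1$, and hence for all $n$ by Nakayama's lemma. The intersection formula now follows from freeness. We also see that $A/zA$ is Cohen--Macaulay and regular in codimension one. So $A$ is normal at $(z)+\p$, and it is normal everywhere because it is graded.
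\end{proof}

The ring $R$ of Theorem \ref{main} is the localization of $A_\C$ at $(z)+\p$. Since the multiplication table is defined over $\Z[z,1/\kappa]$, the same construction over $\overline{\mathbb F_p}$ gives its approximations.

Let $Y$ be the blow-up of $\PP^2_{k(z)}$ at the nine points
\[
x_i=x_{i+1}^3+z^3x_{i+2}^3=0\qquad(i\in\Z/3).
\]
Let $H$ be the pullback of a line, $C_i$ the strict transform of $\{x_i=0\}$, and $C=\sum C_i\sim-K_Y$. We have $C_i^2=-2$ and $C\cdot C_i=0$. So $C$ is nef with $C^2=0$, and $L=H+C$ is ample. Put $\Omega=d\log z\wedge d\log x_1\wedge d\log x_2\wedge d\log x_3$.

\begin{lem}\label{cone}
\begin{enumerate}
\item $A'=\bigoplus_{j\ge0}H^0(Y,jL)$, and $A[1/x_1]$ is regular.
\item If $k=\C$, then $A_\p$ is not of klt type.
\item In positive characteristic, every $A'$-linear map $F^e_*A'\to A'$ sends $F^e_*(\p A')$ into $\p A'$.
\end{enumerate}
\end{lem}
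\begin{proof}
(1) After multiplication by $x_1x_2x_3$, the elements $x_i$ and $u_i$ become quartics through the nine points, that is, sections of $L$. The $x_i$ generate $L$ away from $C$. On the line $x_i=0$, the quartics given by $u_{i+1}$ and $u_{i+2}$ are the products of $x_{i+1}^3+z^3x_{i+2}^3$ with $z^3x_{i+1}$ and $x_{i+2}$, so they generate $L$ along $C_i$. Thus the section ring is finite and birational over the normal ring $A'$, and equals it. The second assertion follows, since $Y$ is smooth and $(A/zA)[1/x_1]=\sL/z\sL$.

(2), (3) On $\Spec A'$, the divisor $K=\Div\Omega$ is minus the cone over $C$. Hence
\[
A'(-mK)=\bigoplus_{j\in\Z}H^0(Y,jL+mC).
\]
This module is zero in negative degrees, because $C$ is nef and $(jL+mC)\cdot C=3j$.

The order $v$ with respect to the grading is a divisorial valuation centered at $\p$, and $a_\Omega(v)=0$. If $\Delta\ge0$ and $m(K+\Delta)=\Div h$ on $\Spec A_\p$, then $v(h)\ge0$. So the log discrepancy of $v$ for this pair is at most zero, which proves (2). For (3), every map has the form $\Phi^e(h\,\cdot\,)$ with $h\in A'((1-q)K)$, where $\Phi$ is the Cartier operator trivialized by $\Omega$, and $\Phi^e$ divides degrees by $q$.
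\end{proof}

\subsection{An exhaustion by affinoids}
Let $\K=\C((z))$ and $U=(Y\setminus C)_\K$. We construct models of $U$ over $\Z[z]$.

Consider the lattice $\Z e_0\oplus\big(\bigoplus_{i=1}^3\Z e_i\big)/\Z(e_1+e_2+e_3)$ of monomial valuations, where $e_0$ corresponds to $z$ and $e_i$ to $x_i$. For $i\in\{1,2,3\}$, taken cyclically, put
\[
w_i(r)=e_0+re_i+e_{i+1}.
\]
In terms of the orders of $x_1/x_3$ and $x_2/x_3$, these three points of the plane at height one are $(r,1)$, $(-1,r-1)$ and $(1-r,-r)$. Let $\mathcal T$ be the toric scheme over $\Z$ with maximal cones
\[
\langle w_1(3),w_2(3),w_3(3)\rangle,\qquad\langle w_i(3),w_{i+1}(3),e_i,e_{i+1}\rangle\quad(i=1,2,3).
\]
It is proper over $\Z[z]$ and equals $\PP^2$ where $z\ne0$. We call the closed orbits of the last three cones the {\it corners}.

The chart of $\langle e_i,w_i(3)\rangle$ is $\Spec\Z[z,\xi_i,\eta_i^{\pm1}]$, where $\xi_i=x_i/(z^3x_{i+2})$ and $\eta_i=x_{i+1}/(zx_{i+2})$. Let $\sX$ be the blow-up of $\mathcal T$ along the three subschemes $\{\xi_i=\eta_i^3+1=0\}$. These are finite over $\Z[z]$, so they are closed and miss the corners. Then $\sX$ is a model of $Y$. On any model, $\sC_i$ and $\sC$ denote the closures of $C_i$ and $C$.

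For an integer $r>3$, define a proper birational morphism $\sX_r\to\sX$ as follows. Away from the corners, blow up the ideal $\sO(-\sC)+(z^{r-3})$. Near the corners, where $\sX=\mathcal T$, cut the $i$-th cone along $\langle w_i(r),w_{i+1}(r)\rangle$. The two modifications agree on the overlap, because $w_i(r)=w_i(3)+(r-3)e_i$. Put
\[
\sW=\sX_r\setminus\sC,\qquad\sW_0=\sW\cap\{z=0\}.
\]

\begin{lem}\label{finite}
Let $\Lambda=\Z$ or $\C$. For every coherent sheaf $\mathcal G$ on $\sW_{0,\Lambda}$, the $\Lambda$-module $H^1(\mathcal G)$ is finitely generated. Each irreducible component of $\sW_{0,\C}$ is proper over an affine variety.
\end{lem}
\begin{proof}
The fiber $\{z=0\}$ of $\sX_r$ has six components, all proper over $\Z$. The three given by the $w_i(3)$ are disjoint from $\sC$. Let $\Pi_i$ be the one given by $w_i(r)$. The fan shows that $\sC_i\cong\PP^1_{\Z[z]}$, with coordinate $\eta_i$, and that as sets
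\[
\Pi_i\cap\sC=\sC_i\cap\{z=0\}\cong\PP^1_\Z.
\]
Put $a=r-2$ and $b=r+1$. The monomial
\[
(x_i/x_{i+2})^a(x_{i+1}/x_{i+2})^bz^{-(r^2-r+1)}
\]
has order zero at $w_i(r)$ and at $w_{i+1}(r)$. So it is an equation of $a\sC_i+b\sC_{i+1}$ near the closed orbit of $\langle w_i(r),w_{i+1}(r),e_i,e_{i+1}\rangle$. Away from these three orbits, the $\sC_j$ are Cartier. It follows that
\[
\Theta_i=a^2\sC_{i-1}+ab\,\sC_i+b^2\sC_{i+1}
\]
is Cartier along $\Pi_i\cup\sC_i$. Its degree on the fibers of $\sC_i\to\Spec\Z[z]$ can be computed on $Y$, and equals
\[
a^2-2ab+b^2=9>0.
\]
Thus $\Theta=\Theta_i|_{\Pi_i}$ is an effective Cartier divisor with support $\Pi_i\cap\sC$ and with ample normal bundle.

A coherent sheaf on $\Pi_i\setminus\Theta$ extends to a coherent sheaf $\mathcal G$ on $\Pi_i$ with no sections supported on $\Theta$. By Serre vanishing on $\Theta$, the maps $H^1(\mathcal G(m\Theta))\to H^1(\mathcal G((m+1)\Theta))$ are surjective for $m\gg0$. So their colimit $H^1(\Pi_i\setminus\Theta,\mathcal G)$ is finitely generated. The same argument applies over $\C$. Every coherent sheaf on $\sW_{0,\Lambda}$ has a finite filtration whose quotients are sheaves on the components, so the first assertion follows.

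An effective Cartier divisor with ample normal bundle is semiample \cite[Example 1.2.30]{Laz04}. Hence a multiple of $\Theta_\C$ is the pullback of a hyperplane, which gives the second assertion.
\end{proof}

For a coherent ideal sheaf $\sI$ on $\sW_\Lambda$, a {\it formal section} of $\sI$ is an element of $\varprojlim_nH^0(\sI/z^n\sI)$.

\begin{lem}\label{lift}
There is an integer $b\geq 1$ such that, for all $n$, every section of $\sI/z^{n+b}\sI$ is congruent modulo $z^n$ to a formal section of $\sI$.
\end{lem}
\begin{proof}
Let $\delta_n:H^0(\sI/z^n\sI)\to H^1(\sI/z\sI)$ be the obstruction to lifting one step. Since $\delta_{n+1}(zs)=\delta_n(s)$, the images of the $\delta_n$ increase. By Lemma \ref{finite} they are constant for $n\ge b$, for some $b$. Given a section $s$ of $\sI/z^{n+b}\sI$, choose $s'$ with $\delta_b(s')=\delta_{n+b}(s)$. Then $s-z^ns'$ lifts to $\sI/z^{n+b+1}\sI$. Repeating this gives a convergent sequence of corrections, all divisible by $z^n$.
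\end{proof}

Let $W_r\subseteq U^{\mathrm{an}}$ be the rigid generic fiber of the $z$-adic completion of $\sW_\C$.

\begin{prop}\label{affinoid}
Each $W_r$ is affinoid. Every affinoid open subset of $U^{\mathrm{an}}$ is contained in $W_r$ for $r\gg0$.
\end{prop}
\begin{proof}
We first show that $U$ contains no complete curve over $\overline\K$. Such a curve would map onto a plane curve $\{Q=0\}$ of degree $d>0$ meeting the triangle only at the nine points. Then $Q|_{x_i=0}$ is a nonzero constant times a product of forms $x_{i+1}-\lambda x_{i+2}$ with $|\lambda|=|z|$. The coefficients $Q_j$ of $x_j^d$ therefore satisfy $|Q_{i+2}|=|z|^d|Q_{i+1}|\ne0$ for all $i$. This gives $|z|^{3d}=1$, a contradiction.

Let $Z$ be a component of $\sW_{0,\C}$. By Lemma \ref{finite}, $\sO(Z)$ is a finitely generated $\C$-algebra over which $Z$ is proper. The same lemma shows that $H^0(\sO_{\sW_\C}/z^{n})\to\sO(Z)$ has finite-dimensional cokernel for each $n\ge1$. By Lemma \ref{lift}, the formal functions then map onto a subalgebra of $\sO(Z)$ of finite codimension. So there are finitely many formal functions $f_1,\dots,f_s$ such that every $\sO(Z)$ is finite over $\C[f_1,\dots,f_s]$.

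These functions define a morphism of formal schemes whose reduction $\sW_{0,\C}\to\mathbb A^s$ is proper. Its generic fiber is therefore a proper morphism from $W_r$ to a closed polydisc \cite{Lut90}. The fibers are proper, so they are closed analytic subsets of $Y_\K^{\mathrm{an}}$, and they are algebraic by GAGA. As they lie in $U$, they are finite. A proper morphism with finite fibers is finite \cite[9.6.3]{BGR84}. Hence $W_r$ is affinoid.

The ideal of $\sC$ in $\sX$ has order at least $r-3$ along each $\Pi_i$. So its pullback is divisible by $z^{r-3}$ near $\sC\subseteq\sX_r$, and it has absolute value at most $|z|^{r-3}$ at every point outside $W_r$. On an affinoid subset of $U^{\mathrm{an}}$, the absolute value of this ideal is bounded away from zero. This proves the second assertion.
\end{proof}

\begin{prop}\label{series}
For all $N,n\ge1$, there are a series $g\in\Z[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}][[z]]$, homogeneous of degree $-N$, and an integer $b\ge0$ with the following properties.
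\begin{enumerate}
\item The series $x_1^Ng$ has a nonzero term $\gamma z^l$, with $\gamma\in\Z$ and $l\ge0$.
\item For each $i$, every monomial $z^jx_i^{-m}u_i^\alpha u_{i+1}^\beta$ in the expansion of $g$ in the coordinates $z,x_i,u_i,u_{i+1}$ satisfies $nm\le j+b$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemmas \ref{ring} and \ref{cone}, $\Proj A_\C$ is a model of $Y$. The generic fiber of its formal chart $u_iu_{i+1}\ne0$ is the product of the circle $|u_{i+1}/u_i|=1$ and the disc $|x_i/u_i|\le1$. Let $V_i$ be its affinoid subset given by $|x_i/u_i|\ge|z|^n$. Since $x_i$ vanishes on $C$ as a section of $L$, we have $V_i\subseteq U^{\mathrm{an}}$. Each $V_i$ contains $V_0=\{|x_1|=|x_2|=|x_3|\}$ as the subset $|x_i/u_i|=1$. Choose $r$ such that $W=W_r$ contains $V_1,V_2,V_3$.

For $f\in\sO(W)$, let $\lambda(f)\in\K$ be the constant term of the Laurent expansion of $f$ on $V_0$ in $x_1/x_3$ and $x_2/x_3$. Let $\sI\subseteq\sO_\sW$ be a coherent ideal sheaf that equals $x_1^N\sO(-NH)$ where $z\ne0$.

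\begin{cl}
$\lambda$ does not vanish identically on $H^0(W,\sI)$.
\end{cl}

Let $J=\{f\mid\lambda(f\sO(W))=0\}$. The form $\omega=d\log(x_1/x_3)\wedge d\log(x_2/x_3)$ trivializes $K_U$. For a vector field $\partial$ on $W$, the Lie derivative of $fh\omega$ along $\partial$ is exact, so its constant term is zero. That is,
\[
\lambda(h\,\partial f)=-\lambda\big(f(\partial h+h\Div_\omega\partial)\big),
\]
where $\Div_\omega\partial\in\sO(W)$ is the divergence. Hence the ideal $J$ is stable under vector fields. Suppose that $H^0(W,\sI)\subseteq J$. Since $W$ is affinoid, $\sI$ and the tangent sheaf are globally generated. At any point of $W$, we can therefore differentiate a section of $\sI$ until it no longer vanishes there. So $J$ has no zeros, and $1\in J$. This contradicts $\lambda(1)=1$ and proves the claim.

Thus some formal section of $\sI_\C$ has $\lambda\not\equiv0$ modulo some power $z^{\nu}$. By flat base change and Lemma \ref{lift} over $\Z$, it is congruent modulo $z^\nu$ to a $\C$-linear combination of formal sections of $\sI$ over $\Z$. One of these, say $f$, has $\lambda(f)\ne0$.

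Since $3e_0=\sum_iw_i(3)$, the inclusion $V_0\subseteq W$ comes from a toric morphism $\Spec\Z[z,(x_1/x_3)^{\pm1},(x_2/x_3)^{\pm1}]\to\sW$. So the expansion of $f$ has integer coefficients, and $g=f/x_1^N$ satisfies (1). On $V_i$ the ideal $\sI$ is generated by $(x_1/u_i)^N$. Hence $u_i^Ng$ is analytic on $V_i$, and is bounded there by $|z|^{-b}$ for some $b\ge0$. The bound at radius $|x_i/u_i|=|z|^n$ gives (2).
\end{proof}

\subsection{Splittings modulo powers of $z$}
\begin{prop}\label{split}
Let $N,n\ge1$. For all sufficiently large $p$ and $k=\overline{\mathbb F_p}$, there is an $A$-linear map $\phi:F_*A\to A/z^nA$ such that $\phi(F_*x_1^N)$ is a unit.
\end{prop}
\begin{proof}
Define a $p^{-1}$-linear operator on $\sL[1/z]$ by
\[
\Phi\Big(\sum c_{j,\mu}z^jx^\mu\Big)=\sum c_{pj,p\mu}^{1/p}z^jx^\mu.
\]
It is the Cartier operator trivialized by $\Omega$. Let $\Phi_i$ be defined by the same formula in the coordinates $z,x_i,u_i,u_{i+1}$. Then $\Phi=\Phi_i(J_i^{p-1}\,\cdot\,)$, where
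\[
d\log z\wedge d\log x_i\wedge d\log u_i\wedge d\log u_{i+1}=\pm J_i\Omega.
\]
Computing the Jacobian and using \eqref{eq:rel}, we find
\[
J_2=1-3z^3\,\frac{x_1}{x_2}\cdot\frac{2\kappa x_3^2+z^3u_2x_1}{u_2u_3}.
\]
In $B_2/x_2B_2$, the relations \eqref{eq:rel} give $x_1(u_2u_3-z^3\kappa u_1x_1)=0$, and the second factor is a unit. So $x_1/x_2\in B_2$ and $J_2\in B_2$. By cyclic symmetry $J_i\in B_i$ for all $i$, and therefore
\begin{equation}\label{eq:Phi}
\Phi\big((zx_i)^{1-p}B_i\big)\subseteq B_i.
\end{equation}

Take $g,b,\gamma,l$ from Proposition \ref{series}, applied to $N$ and $2n$, and let $p>\max\{3,b,l,|\gamma|\}$. A monomial $z^jx_i^{-m}u_i^\alpha u_{i+1}^\beta$ of $g$ with $j<np$ has $m<p$. So the reduction of $g$ modulo $p$ lies in $x_i^{1-p}B_i+z^{np}\sL$. By \eqref{eq:Phi}, for $a\in A$ and all $i$ we get
\[
\Phi(z^{-l}ga)\in B_i+z^n\sL.
\]
By Lemma \ref{ring}, the formula $\phi(F_*a)=\Phi(z^{-l}ga)\bmod z^n$ thus defines an $A$-linear map to $A/z^nA$. The element $\phi(F_*x_1^N)$ has degree zero, so it lies in $k[z]/(z^n)$. Its constant term is $\gamma^{1/p}\ne0$.
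\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By Lemmas \ref{ring} and \ref{cone}, $R$ is a Cohen--Macaulay normal domain of dimension four that is not of klt type. Since $R[1/x_1]$ is regular, $x_1^N\in\bj$ for some $N$. Lemma \ref{criterion} and Proposition \ref{split} give $\tu(R)=R$.

(2) Let $k=\overline{\mathbb F_p}$. By Lemma \ref{upper}, it suffices to show that every $A'$-linear map $\phi:(A')^{1/q}\to A'/A'_{\ge4}$ sends $x_1^{1/q}$ into the image of $\p A'$. We may assume that $\phi$ is homogeneous of degree $-1/q$. By Lemma \ref{ring}, $(A')^{1/q}$ is free over $k(z)[u_1,u_2,u_3]$ with a homogeneous basis in degrees less than $3$. So $\phi$ lifts to a homogeneous map $\psi:(A')^{1/q}\to A'$ that is linear over this subring.

For a basis element $\beta$, the element $\psi(x_i\beta)-x_i\psi(\beta)$ lies in $A'_{\ge4}$ and has degree less than $4$, so it is zero. Hence $\psi$ is $A'$-linear, and Lemma \ref{cone}(3) applies.

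(3) Let $k=\C$, or $k=\overline{\mathbb F_p}$ with $p>d$. Put $Q=y_1^d+\dots+y_d^d-x_1$ and $A^{(d)}=A[y_1,\dots,y_d]/(Q)$. The map $A\to A^{(d)}$ is flat with normal fibers, and it is smooth where $x_1\ne0$. So $A^{(d)}$ is normal and $A^{(d)}[1/x_1]$ is regular.

In characteristic $p$, let $\phi$ be a linear map from $F_*A$ to $A$ or to $A/z^nA$. We omit $F_*$ from the notation for elements, put $\mathbf 1=(1,\dots,1)$, and define
\[
\Psi_\phi\Big(\sum_\nu a_\nu y^\nu\Big)=\sum_\nu\phi(a_{p\nu+(p-1)\mathbf 1})y^\nu.
\]
For $h\in A[y_1,\dots,y_d]$, the map $\Psi_\phi(Q^{p-1}h\,\cdot\,)$ induces a linear map from $F_*A^{(d)}$ to $A^{(d)}$ or to $A^{(d)}/z^nA^{(d)}$.

Fix $N$ and $n$, and write $p-1=dm+j$ with $0\le j<d$. The coefficient of $(y_1\cdots y_d)^{dm}$ in $Q^{p-1}$ is $\frac{(p-1)!}{(m!)^dj!}(-x_1)^j$, a nonzero multiple of $x_1^j$. For large $p$, Proposition \ref{split} gives $\phi:F_*A\to A/z^nA$ such that $\phi(x_1^{N+j})$ is a unit. With $h=(y_1\cdots y_d)^j$, the induced map sends $x_1^N$ to an element that does not vanish at the origin. By Lemma \ref{criterion}, $R^{(d)}$ is ultra-$F$-regular.

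Finally, suppose that $d\nmid p-1$, and put $A''=A^{(d)}[1/z]$. The same construction gives a map of reflexive $F_*A''$-modules
\[
\Hom_{A'}(F_*A',A')\otimes_{F_*A'}F_*A''\longrightarrow\Hom_{A''}(F_*A'',A'').
\]
By Fedder's lemma \cite{Fed83}, it is an isomorphism over the regular locus of $A'$. The complement has codimension three, so it is an isomorphism everywhere. Since $d\nmid p-1$, we have $Q^{p-1}\in(x_1,y_1^p,\dots,y_d^p)$. By Lemma \ref{cone}(3), every linear map $F_*A''\to A''$ therefore has image in the prime ideal $(\p,y_1,\dots,y_d)$. So $R^{(d)}_p$ has a localization that is not $F$-pure, and it is not $F$-pure itself.
\end{proof}

\section{Adjoint ideals in arbitrary normal rings}\label{sec:adj}
We return to Setting \ref{setting}. The first inclusion in Theorem \ref{perturbed} follows by the argument of \cite[Proposition 3.5]{Yam25}, once a boundary has been chosen.

\begin{prop}\label{lower}
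We have $\adj_D(R,D+\Gamma)\subseteq\tu_D(R,D+\Gamma)$.
\end{prop}
\begin{proof}
Let $g\in\adj_D(R,D+\Gamma)=\adj_D(R,D+\Gamma+\Delta)$, where $K+D+\Gamma+\Delta$ is $\Q$-Cartier. By Takagi's theorem \cite{Tak08}, the latter ideal reduces to the divisorial test ideal of $(R_p,D_p+\Gamma_p+\Delta_p)$ for almost all $p$. Hence $g_p$ kills every $\xi\in E_{R_p}$ for which there is $c\in R_p^{\circ,D_p}$ with $\xi\otimes F^e_*c=0$ in $E_{R_p}\otimes N_{p,e}$ for all $e$; see \cite[Section 2.1]{TY24}.

Computing with approximations of free resolutions gives $\operatorname{Ext}^1_R(R/I,\ulim_pE_{R_p})=0$ for all ideals $I$. So $\ulim_pE_{R_p}$ is an injective $R$-module with nonzero socle, and we can embed $E_R$ in it. Let $\eta=\ulim_p\eta_p$ be an element of $0^{*\mathrm u}_{E_R}$, with $c$ as in the definition. If for almost all $p$ there were $e_p$ with $\eta_p\otimes F^{e_p}_*c_p\ne0$, then $\eta\otimes F^\epsilon_*c\ne0$ for $\epsilon=\ulim_pe_p$. This is impossible, so $g_p\eta_p=0$ for almost all $p$. Thus $g\eta=0$.
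\end{proof}

\begin{prop}\label{estimate}
Let $g\in\tu_D(R,D+\Gamma)$, and let $m\ge1$ be such that $m\Gamma$ is integral. Then for every divisorial valuation $v$,
\[
v(g)+a_m(v)\ge-\tfrac1mv(\bj).
\]
\end{prop}
\begin{proof}
We may assume that $g\ne0$ and that $v=\ord_F$ is centered at $\m$. Indeed, otherwise take a log resolution of all the data on which $F$ appears, and a closed point of $F$. The monomial valuations at this point with weight $l$ on $F$ and weight $1$ on the other coordinates are centered at $\m$. Dividing their inequalities by $l$ and letting $l\to\infty$ gives the one for $v$. We may also assume that $\m$ is not the generic point of $D$, since in that case $a_m(v)=0$.

Choose $P$ and $c\in R(-K_P)$ with $v(c)=v(\bj)$. Put $K=K_P$, $I=R(-m(K+D+\Gamma))$, and
\[
\theta=-a_m(v)-\tfrac1mv(c),\qquad\q=\{a\in R\mid v(a)\ge\theta\}.
\]
We must show that $\tu_D(R,D+\Gamma)\subseteq\q$.

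Choose $P'$ such that $K_{P'}$ has no component in common with $K+D+\Gamma$, and put $u=\Omega_{P'}/\Omega_P$. Choose a nonzero $\gamma\in R(m(D+\Gamma))$ generating this module at each generic point of $K+D+\Gamma$. Then the divisor of poles of $u^m\gamma$ is exactly $m(K+D+\Gamma)$. Choose nonzero $h,b\in R$ with
\[
\Div h\ge K+D+\lceil\Gamma\rceil,\qquad bu^m\gamma^r\in R\quad(1\le r\le m).
\]
Then $\alpha=h^mu^m\gamma$ lies in $R$, and $(h^mR:\alpha)=I$. By the Artin--Rees lemma, we can fix $n$ so large that $\m^n\subseteq\q$ and
\begin{equation}\label{eq:AR}
(h^mR+\m^n):\alpha\ \subseteq\ I+\m^{v(I)}.
\end{equation}

We pass to approximations of all these data, including $v$, and drop the subscript $p$. For almost all $p$, the description of $\q$, the inclusion \eqref{eq:AR} and the values of $v$ above are preserved.

\begin{cl}
For almost all $p$, all $e\ge1$ and all $\phi:N_{p,e}\to R/\m^n$, we have $\phi(1)\in\q/\m^n$.
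\end{cl}

We use (a)--(d) of Section \ref{noether}. By (a), the restriction of $\phi$ to the free module $G_P$ lifts to a map $\psi=T_P(\sigma\,\cdot\,)$ with $\sigma\in G_P$. By (b) we have $hN_{p,e}\subseteq G_P$. For $\xi\in N_{p,e}$ we therefore get $\psi(h\xi)\equiv h\phi(\xi)$ modulo $\m^n$, and so
\[
T_P(\sigma h\xi)\in hR+\m^n.
\]
Write $q=mj+r$ with $1\le r\le m$. Then $\gamma^{j/q}R^{1/q}\subseteq N_{p,e}$. By (c) and (a), all coordinates of $\zeta=\sigma hu^{(q-1)/q}\gamma^{j/q}$ with respect to $P'$ lie in $hR+\m^n$. Hence $\zeta\in(hR+\m^n)R^{1/q}$, and
\[
\alpha\,b^{1/q}\sigma^m=(bu^m\gamma^r)^{1/q}\zeta^m\in(h^mR+\m^n)R^{1/q}.
\]
Multiplication by $c$ sends $R^{1/q}$ into the free module $G_P$. So \eqref{eq:AR} gives
\[
c\,b^{1/q}\sigma^m\in(I+\m^{v(I)})G_P.
\]
Thus $mv(\sigma)\ge v(I)-v(c)-v(b)/q$, and (d) gives
\[
v(\psi(1))\ge v(\sigma)-a_{\Omega_P}(v)\ge\theta-\frac{v(b)}{mq}.
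\]
The left side is an integer or $\infty$, and $m\theta$ is an integer. Hence $v(\psi(1))\ge\theta$ as soon as $p>v(b)$. This proves the claim.

Now take $c_0\in\m^n\cap R^{\circ,D}$. For every $\phi:N_{p,e}\to R_p/\m_p^n$, we have $\phi(F^e_*c_{0,p})\in\q_p/\m_p^n$. This is clear for $e=0$, and for $e\ge1$ it is the claim applied to $\phi(F^e_*c_{0,p}\,\cdot\,)$. Lemma \ref{upper} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{perturbed}]
The first inclusion is Proposition \ref{lower}. Since $R_f$ is regular, $f^l\in\bj$ for some $l$. Choose $m\ge2$ such that $m\Gamma$, $ms$ and $mt$ are integral and $l/m<t-s$. Let $g\in\tu_D(R,D+\Gamma,f^t)$. Proposition \ref{estimate}, applied to $\Gamma+t\Div f$, gives
\[
v(g)+a_m(v)-sv(f)\ge(t-s-l/m)\,v(f),
\]
where $a_m$ refers to $D+\Gamma$. If $v(f)>0$, the right side is positive. If $v(f)=0$, then $a_m(v)$ is the log discrepancy of $v$ for $(\Spec R_f,D+\Gamma)$. By hypothesis this is positive unless $v$ comes from a component of $D$. Lemma \ref{valuative}, applied to $\Gamma+s\Div f$, gives $g\in\adj_D(R,D+\Gamma,f^s)$.
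\end{proof}

\begin{rem}
Letting $m\to\infty$ in Proposition \ref{estimate} gives $v(g)+\sup_ma_m(v)\ge0$ for all $g\in\tu_D(R,D+\Gamma)$, with no perturbation. Even for $D=\Gamma=0$ this inequality cannot be made strict. For the ring of Theorem \ref{main}, equality holds for $g=1$ and the valuation in the proof of Lemma \ref{cone}.
\end{rem}

Let $\iota:R\to S$ be injective. For a Weil divisor $B$ on $X$, the divisor $\iota^\natural B$ is defined by $S(-\iota^\natural B)=(R(-B)S)^{**}$. The pullback $\iota^*\Gamma$ is the coefficientwise limit of $\frac1m\iota^\natural(m\Gamma)$ over sufficiently divisible $m$; see \cite{dFH09,TY24}.

\begin{proof}[Proof of Theorem \ref{descent}]
By purity, $\Spec S\to\Spec R$ is surjective. Since $D$ is Cartier at its generic points, each of them is the image of a generic point of $E$. This justifies the remark about prime $E$. The hypothesis on $E$ gives $R^{\circ,D}\subseteq S^{\circ,E}$.

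Let $g\in R$ lie in the left side. We may increase $t$ slightly and assume that it is rational. Let $h$ be a product of $l>t$ general $\C$-linear combinations of generators of $\ba$. By Bertini's theorem, $g\in\adj_E(S,E+\iota^*\Gamma,h^{t/l})$. Also $\adj_D(R,D+\Gamma,h^{t/l})\subseteq\adj_D(R,D+\Gamma,\ba^t)$. After adding $\frac tl\Div h$ to $\Gamma$, we may therefore assume that $\ba=R$.

Choose $f$ as in Theorem \ref{perturbed} and vanishing on $\Gamma$. Choose a rational number $\delta>0$ with $g\in\adj_E(S,E+\iota^*\Gamma,f^{2\delta})$, and put $\Gamma'=\Gamma+\delta\Div f$. For sufficiently divisible $m$, we have
\[
\Delta:=\tfrac1m\iota^\natural(m\Gamma')\le\iota^*\Gamma+2\delta\Div f.
\]
So $g\in\tu_E(S,E+\Delta)$ by Proposition \ref{lower}.

Take $c\in R^{\circ,D}$ with $\Div c\ge m\Gamma'$. For almost all $p$, the map $R_p\to S_p$ is injective. Let $q=p^e$ and $j=\lfloor q/m\rfloor$. For every $\xi\in R_p((q-1)D_p+\lceil q\Gamma'_p\rceil)$, we have $c_p\xi\,R_p(-D_p)^{q-1}R_p(-m\Gamma'_p)^j\subseteq R_p$. Extending to $S_p$ gives
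\[
c_p\,R_p\big((q-1)D_p+\lceil q\Gamma'_p\rceil\big)\subseteq S_p\big((q-1)E_p+\lceil q\Delta_p\rceil\big).
\]
Hence, for every $R$-module $M$, the map $M\to M\otimes_RS$ sends the submodule $0^{*\mathrm u}_M$ for $(R,D+\Gamma')$ into the submodule $0^{*\mathrm u}_{M\otimes_RS}$ for $(S,E+\Delta)$. The latter is killed by $g$, and the map is injective by purity. Therefore
\[
g\in\tu_D(R,D+\Gamma,f^\delta)\subseteq\adj_D(R,D+\Gamma)
\]
by Theorem \ref{perturbed}.
\end{proof}

Theorem \ref{main}(2) leaves the following question open.

\begin{ques}
Suppose that $R$ is normal and that $R_\p$ is ultra-$F$-regular for every prime ideal $\p$. Is $R$ of klt type?
\end{ques}

An affirmative answer would imply that rings of strongly $F$-regular type are of klt type, as asked by Hara and Watanabe \cite{HW02}. We do not settle their problem. By Lemma \ref{cone}(3), the reductions of the ring $R$ of Theorem \ref{main} are not strongly $F$-regular.

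\begin{thebibliography}{BMRS15}
\bibitem[AA26]{AA26} R.~Ajit and D.~Apsley, \emph{Uniform positivity of the $F$-signature and pure descent of klt singularities}, arXiv:2611.26163.
\bibitem[BGR84]{BGR84} S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.
\bibitem[BMRS15]{BMRS15} A.~Benito, G.~Muller, J.~Rajchgot and K.~E.~Smith, \emph{Singularities of locally acyclic cluster algebras}, Algebra Number Theory \textbf{9} (2015).
\bibitem[dFH09]{dFH09} T.~de Fernex and C.~D.~Hacon, \emph{Singularities on normal varieties}, Compos. Math. \textbf{145} (2009).
\bibitem[Fed83]{Fed83} R.~Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983).
\bibitem[HH02]{HH02} M.~Hochster and C.~Huneke, \emph{Comparison of symbolic and ordinary powers of ideals}, Invent. Math. \textbf{147} (2002).
\bibitem[Hoc77]{Hoc77} M.~Hochster, \emph{Cyclic purity versus purity in excellent Noetherian rings}, Trans. Amer. Math. Soc. \textbf{231} (1977).
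\bibitem[HW02]{HW02} N.~Hara and K.-i.~Watanabe, \emph{$F$-regular and $F$-pure rings vs.\ log terminal and log canonical singularities}, J. Algebraic Geom. \textbf{11} (2002).
\bibitem[Koi17]{Koi17} T.~Koike, \emph{Ueda theory for compact curves with nodes}, Indiana Univ. Math. J. \textbf{66} (2017).
\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.
\bibitem[L\"ut90]{Lut90} W.~L\"utkebohmert, \emph{Formal-algebraic and rigid-analytic geometry}, Math. Ann. \textbf{286} (1990).
\bibitem[Sch03]{Sch03} H.~Schoutens, \emph{Non-standard tight closure for affine $\C$-algebras}, Manuscripta Math. \textbf{111} (2003).
\bibitem[Sch05]{Sch05} H.~Schoutens, \emph{Log-terminal singularities and vanishing theorems via non-standard tight closure}, J. Algebraic Geom. \textbf{14} (2005).
\bibitem[Tak08]{Tak08} S.~Takagi, \emph{A characteristic $p$ analogue of plt singularities and adjoint ideals}, Math. Z. \textbf{259} (2008).
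\bibitem[TY24]{TY24} S.~Takagi and T.~Yamaguchi, \emph{On the behavior of adjoint ideals under pure morphisms}, arXiv:2312.17537.
\bibitem[Ued91]{Ued91} T.~Ueda, \emph{Neighborhood of a rational curve with a node}, Publ. Res. Inst. Math. Sci. \textbf{27} (1991).
\bibitem[Yam23]{Yam23} T.~Yamaguchi, \emph{A characterization of multiplier ideals via ultraproducts}, arXiv:2206.08668.
\bibitem[Yam25]{Yam25} T.~Yamaguchi, \emph{Ultra-test ideals in rings with finitely generated anti-canonical algebras}, arXiv:2502.03816.
\bibitem[Zhu24]{Zhu24} Z.~Zhuang, \emph{Direct summands of klt singularities}, Invent. Math. \textbf{237} (2024).
\end{thebibliography}

\end{document}
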